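\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\bn{\mathbf{n}}
\def\eps{\varepsilon}
\def\prt{\partial}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\ol{\overline}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{Deterministic realizations of random billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
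A random billiard models a particle in a container with microscopically rough walls: at each collision the new direction is drawn at random. It is known that a single reversible random reflection is a weak limit of specular ones. We show that one fixed specular wall can reproduce the entire random trajectory.

For every reversible random billiard in a convex or polyhedral domain, in any dimension, and every $\eps>0$, we build a thin wall of countably many mirrors whose billiard can be coupled with the random one so that the two are $\eps$-close at {\em every} collision, forever. If the reflection law has a density, as Knudsen's cosine law does, then all the velocities can be made {\em equal}. The last statement uses $C^1$ mirrors and is false for $C^2$ mirrors.
\end{abstract}

\maketitle

\section{Introduction}

This article asks whether a random billiard can be a true description of a deterministic one. The usual justification of random reflections is that a wall which looks smooth is made of small mirrors, and that we cannot tell which of them the particle hits. Specular reflections are reversible and preserve a certain measure on rays, so the random law must do the same. Angel, Burdzy and Sheffield \cite{ABS} proved that, in the plane, every law with these properties is a weak limit of specular reflectors. Plakhov had obtained a characterization of the same kind for scattering by rough bodies, first in the plane \cite{P1} and then in all dimensions \cite{P2,P3}.

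These theorems concern one collision and a sequence of walls. Random billiards, however, are used to study a great many collisions with one wall. For a fixed approximating wall, small errors in the reflection law may add up, and each collision is completely determined by the previous one. Our main result, Theorem \ref{main}, shows that neither fact is an obstacle. There is a wall whose trajectories follow those of the random billiard for all time. If the reflection law has a density then the two sequences of velocities have exactly the same distribution.

Here is a special case. There are two parallel periodic plates, made of perfect mirrors, such that the horizontal velocities of a particle on its successive flights between them are independent and uniformly distributed in the unit ball. Only the initial condition is random. In particular, each plate obeys Lambert's cosine law exactly. No statistical test applied to the velocities, however long the record, can tell these plates from ideal matte ones.

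Random billiards have been studied in convex and general domains \cite{LR,E,CPSV} and in channels \cite{Fer,CFZ}. Feres \cite{Fer} derives a Markov chain from a given microstructure by choosing the point of entry at random at every collision; see \cite{Ru} for a later account of rough reflection laws. We use no such fresh randomness. In ergodic theory, Ornstein and Weiss \cite{OW} showed that Bernoulli flows, Sinai billiards among them, can be coupled with semi-Markov processes so as to be close for most of the time. There the flow is given and the process is built from it. Here the process is given, it need not be Markov or ergodic, and there are no exceptional times.

Several ideas in the proof are borrowed. The packing of small cavities along the boundary comes from \cite{ABS}. Our selective mirrors use the Venetian blind construction behind Falconer's digital sundial \cite{F}. Their closest relative is the ``invisible mirror'' of Burdzy and Kulczycki \cite{BK}, which reflects one parallel beam in the plane and has small shadows in most other directions. Our rough mirrors are made by successive corrugations, as in the work of Nash \cite{N} and Kuiper \cite{Ku}. The final induction resembles the matching arguments of orbit equivalence theory, which go back to Dye \cite{D}.

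Section \ref{sec:main} contains the precise statements. In Section \ref{sec:obs} we prove the necessary conditions and reduce the main theorem to a statement about observations. Sections \ref{sec:sel}--\ref{sec:rooms} construct the optical devices, and Section \ref{sec:wall} assembles the wall.

\section{The main result, a conjecture and open problems}\label{sec:main}

Let $d\geq2$ and let $\sigma$ denote $(d-1)$-dimensional Hausdorff measure. We make two assumptions about an open set $\Omega\subset\R^d$. The first is the following.

\medskip
(A1) $\sigma$-almost every point of $\prt\Omega$ is the center of an open ball whose intersection with $\Omega$ is convex.
\medskip

The outer unit normal $\bn(x)$ then exists almost everywhere. Let
\[
X=\{(x,v): x\in\prt\Omega,\ |v|=1,\ v\cdot\bn(x)>0\},\qquad
\Lambda(dx,dv)=v\cdot\bn(x)\,\sigma(dx)\,dv .
\]
A point of $X$ represents a ray arriving at $x$ with velocity $v$.

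\medskip
(A2) For $\Lambda$-almost every $(x,v)$, the half-line $\{x-tv:t>0\}$ meets $\prt\Omega$.
\medskip

Examples include bounded convex domains, bounded polyhedral domains (convex or not), slabs, and cylinders with bounded convex cross-section. If $x'$ is the first point of $\prt\Omega$ on the half-line in (A2), we let $J(x,v)=(x',-v)$. The map $J$ exchanges the two ends of a chord, and it is a $\Lambda$-preserving involution. We ignore null sets throughout, and we use the words ``law'' and ``coupling'' for $\sigma$-finite measures.

\begin{definition}
A {\it random billiard} is a shift invariant measure $\P$ on sequences $z_k=(x_k,v_k)\in X$, $k\in\Z$, such that $z_0$ has law $\Lambda$ and $Jz_{k+1}=(x_k,-v_{k+1})$ for all $k$. It is {\it reversible} if $\P$ is invariant under $(z_k)\mapsto(Jz_{-k})$. It {\it has densities} if the law of $(v_1,\dots,v_m)$ is absolutely continuous on $(S^{d-1})^m$ for every $m$.
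\end{definition}

The main examples are Markov chains. Suppose that a particle arriving at $x$ with velocity $v$ leaves with velocity $-w$, where $w$ has law $p(x,v;dw)$. If the measure $p(x,v;dw)\,v\cdot\bn(x)\,dv$ is symmetric in $(v,w)$, which is the condition in \cite{ABS}, then the stationary chain is a reversible random billiard. It has densities if the measures $p(x,v;\,\cdot\,)$ are absolutely continuous. Knudsen's (or Lambert's) law is $p(x,v;dw)=\text{const}\cdot w\cdot\bn(x)\,dw$.

A {\it mirror} is a compact subset of a $C^1$ hypersurface. It reflects on both sides. We call a set $M$ a {\it wall} if it satisfies the following conditions.

\medskip
(M1) $M$ is a countable union of mirrors and $M\cap\Omega=\emptyset$.

(M2) For $\Lambda$-almost every $z\in X$, the ray which leaves $\Omega$ at $z$ returns to $\Omega$ after finitely many specular reflections. In a neighborhood of each point where the ray meets $M$, the set $M$ is a $C^1$ hypersurface transversal to the ray.
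\medskip

If the ray returns at the point $y$ with velocity $-w$, we write $K(z)=(y,w)$. The billiard map of the wall is $T=JK$. The {\it billiard of $M$} is the sequence $(x'_k,v'_k)=T^kz$, $k\in\Z$, where $z$ has law $\Lambda$.

\begin{proposition}\label{nec}
(i) Suppose that for every $\eps>0$ a random billiard can be coupled with the billiard of some wall so that $|x_k-x'_k|+|v_k-v'_k|<\eps$ for all $k$. Then it is reversible.

(ii) If all the mirrors of a wall lie on $C^2$ hypersurfaces, then the law of $(v'_0,v'_1,v'_2)$ is singular.
\end{proposition}

Our main result says that reversibility is also sufficient, and that the obstruction in (ii) disappears for $C^1$ mirrors.

\begin{theorem}\label{main}
Let $\P$ be a reversible random billiard in a set $\Omega$ satisfying (A1)--(A2), and let $\eps>0$. Almost all of $\prt\Omega$ can be divided into countably many cells, of finite area and of diameter less than $\eps$, so that the following holds.

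(a) There exist a wall made of flat mirrors, and a coupling of its billiard with $\P$, such that almost surely
\[
x_k\text{ and }x'_k\text{ lie in the same cell and }|v_k-v'_k|<\eps
\quad\text{for all }k\in\Z .
\]

(b) If $\P$ has densities, then there exist a wall, and a coupling of its billiard with $\P$, such that almost surely
\[
x_k\text{ and }x'_k\text{ lie in the same cell and }v_k=v'_k
\quad\text{for all }k\in\Z .
\]

In both cases the wall lies within distance $\eps$ of $\prt\Omega$, and almost every ray returns through the cell by which it left, after at most $2d+8$ reflections.
\end{theorem}

If $\Lambda$ is infinite, one obtains a coupling of probability measures by fixing the cell of $x_0$ and normalizing. For example, take Knudsen's law in a circular tube. The axial coordinates of the collision points of the deterministic billiard then stay forever within $\eps$ of a random walk with i.i.d.\ steps. They therefore share its recurrence properties and its scaling limits.

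All our constructions take place in small balls, so the theorem and its proof apply without change in $(\R/\Z)^{d-1}\times\R$. This gives the example from the introduction.

\begin{corollary}
Let $\Omega=\R^{d-1}\times(0,1)$, and prescribe on each of the two faces a symmetric, absolutely continuous reflection law that does not depend on position. There is an arbitrarily thin $\Z^{d-1}$-periodic wall such that, if the initial condition has law $\Lambda$ normalized on one period, the velocities $(v'_k)$ form exactly the corresponding stationary Markov chain. For Knudsen's law, their horizontal components are independent and uniform in the unit ball of $\R^{d-1}$.
\end{corollary}

\begin{remark}
Like the reflectors in \cite{ABS}, our walls are not connected. Unlike them, they are not locally finite, and they need not be closed. On each visit to the wall a ray crosses infinitely many layers of mirrors, but it touches mirrors in only one of these layers. Note also that the theorem compares trajectories collision by collision. The time spent in the wall is not taken into account.
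\end{remark}

Local convexity is used to prevent a grazing ray from re-entering $\Omega$ before it can be redirected. We do not think that it is needed.

\begin{conjecture}
Theorem \ref{main} holds in every bounded domain with $C^1$ boundary.
\end{conjecture}

\begin{problem}
For Knudsen's law in a disc, can a coupling as in Theorem \ref{main} (a) be achieved with finitely many smooth mirrors?
\end{problem}

\begin{problem}
For which $\alpha\in(0,1)$, if any, does Theorem \ref{main} (b) hold with $C^{1,\alpha}$ mirrors?
\end{problem}

\section{Deterministic billiards and their observations}\label{sec:obs}

We write $\lambda$ for the isometry invariant measure $dy\,dv$ on lines $y+\R v$, where $y\perp v$. Here $v$ ranges over the sphere for oriented lines and over a hemisphere for unoriented ones. On lines crossing a $C^1$ hypersurface, $\lambda$ is locally the flux measure $|v\cdot\bn|\,d\sigma\,dv$. It is therefore preserved by specular reflections. We will also use the Blaschke--Petkantschin formula
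\begin{equation}\label{bp}
\iint \phi(x,y)\,dx\,dy=\int\Big(\int_\ell\int_\ell \phi(x,y)|x-y|^{d-1}\,dx\,dy\Big)\lambda(d\ell),
\end{equation}
where $\ell$ ranges over unoriented lines. See \cite{S} for these facts.

\begin{proof}[Proof of Proposition \ref{nec}]
(i) Light paths can be reversed, so $K$ is an involution. It preserves $\Lambda$ because each reflection preserves $\lambda$ and there are only countably many sequences of mirrors. We have $JT^{-k}=T^kJ$, so the billiard of a wall is invariant under $(z'_k)\mapsto(Jz'_{-k})$. Both $z_k$ and $z'_k$ have law $\Lambda$. Approximation by Lipschitz functions shows that, for every $\phi\in L^1(\Lambda)$, the integral of $|\phi(z_k)-\phi(z'_k)|$ under the coupling tends to $0$ with $\eps$. We apply this to indicators of sets of finite measure and of their images under $J$. It follows that $\P$ gives the same mass to a cylinder set and to its reversal.

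(ii) Reflection in a $C^2$ hypersurface is locally a $C^1$ map on transversal lines. Hence $(v'_0,v'_1,v'_2)$ lies in a countable union of $C^1$ images of open subsets of the space of lines. That space has dimension $2d-2$, which is less than $3d-3$.
\end{proof}

All measurable spaces below are standard Borel. A map $F$ from a measure space $A$ to a space $Y$ is called {\it diffuse} if almost all conditional measures given $F$ have no atoms. A function of a diffuse map is diffuse, and so is a restriction of a diffuse map. If $A$ is divided into countably many parts and $F$ is diffuse on each of them, then it is diffuse on $A$.

Suppose that $F$ is diffuse and has a $\sigma$-finite law $\mu$. Rokhlin's theorem \cite[\S4]{Ro} says that $A$ is then isomorphic to $(Y\times[0,1],\mu\otimes\Leb)$, with $F$ becoming the first coordinate. We will use three immediate consequences.

\medskip
(R1) If diffuse maps $F$ on $A$ and $F'$ on $A'$ have the same law, then there is a measure preserving bijection $\alpha:A\to A'$ with $F'\circ\alpha=F$.

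(R2) If $\mu=\sum_t\mu_t$, then $A$ can be divided into sets $A_t$ such that $F$ has law $\mu_t$ on $A_t$.

(R3) There is $\chi:A\to[0,1]$ such that $(F,\chi)$ is diffuse and has law $\mu\otimes\Leb$.
\medskip

Given cells $W_1,W_2,\dots\subset\prt\Omega$, let $X_i=\{(x,v)\in X:x\in W_i\}$ and let $c(z)=i$ for $z\in X_i$.

\begin{definition}
An {\it observation} is a diffuse map $f:X\to Y$ such that $c(z)$ is a function of $f(z)$, and $f\circ J=j\circ f$ for some measurable involution $j$ of $Y$ without fixed points.
\end{definition}

\begin{theorem}\label{obs}
For every $\eps>0$ there are cells, of finite area and of diameter less than $\eps$, with the following property. Let $f$ be an observation with law $\mu$ under $\Lambda$. Let $\P$ be a reversible random billiard such that, for every $m$, the law of $(f(z_1),\dots,f(z_m))$ is absolutely continuous with respect to $\mu^{\otimes m}$. Then there is a wall such that $(f(T^kz))_{k\in\Z}$ has the same law as $(f(z_k))_{k\in\Z}$. It has the properties stated in the last sentence of Theorem \ref{main}, and its mirrors are flat if $Y$ is countable.
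\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{obs}]
For (a), divide the sphere into finitely many sets of diameter less than $\min(\eps,1)$, and let $[v]$ be the set containing $v$. For $z=(x,v)$, let $f(z)=(c(z),c(Jz),[v],[-v])$. The absolute continuity is automatic since $Y$ is countable.

For (b), let $f(z)=(c(z),c(Jz),v)$. This map is diffuse because the conditional law of $x$ is absolutely continuous with respect to $\sigma$. Let $\mu_0$ be the product of two counting measures and $dv$. The law of $(f(z_1),\dots,f(z_m))$ is absolutely continuous with respect to $\mu_0^{\otimes m}$. It is carried by $\{d\mu/d\mu_0>0\}^m$, so it is absolutely continuous with respect to $\mu^{\otimes m}$.

In both cases we couple the two sequences so that they have the same observations and are conditionally independent given the observations.
\end{proof}

It remains to prove Theorem \ref{obs}.

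\section{Selective mirrors}\label{sec:sel}

In this section we construct mirrors which act on a prescribed measurable set of lines and are almost invisible to the other lines.

A {\it screen} is a finite union of closed $(d-1)$-dimensional cubes parallel to one hyperplane. We write $\Sh(N)$ for the set of unoriented lines which meet $N$. Let $R$ be the reflection in the horizontal hyperplane $\Pi=\R^{d-1}\times\{0\}$. The line $\{(y+ts,t):t\in\R\}$ has {\it intercept} $y$ and {\it slope} $s$. In these coordinates $R(y,s)=(y,-s)$ and $\lambda=(1+|s|^2)^{-(d+1)/2}dy\,ds$.

\begin{lemma}\label{screen}
Suppose that $s_0\in\R^{d-1}$ has no zero coordinate, that $r>0$ is sufficiently small, and that $\eta>0$. Let $V=s_0+[-r,r]^{d-1}$ and $\Sigma=V\cup(-V)$. There is a horizontal screen $N=RN$ such that

(i) every line with slope in $\Sigma$ meets at most one cube of $N$, and

(ii) $\lambda(\Sh(N)\cap\{s\notin\Sigma\})\leq\eta\,\lambda(\Sh(N)\cap\{s\in\Sigma\})$.
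\end{lemma}

\begin{proof}
{\it Step 1}. We first show that every $s\notin\Sigma$ lies on an affine hyperplane of $\R^{d-1}$ which misses $\Sigma$. Let $b=\min_i|s_{0,i}|$ and assume that $r\sqrt d<b/\sqrt2$. If $|s-s_0|\leq b$, choose $i$ with $|s_i-s_{0,i}|>r$ and take the hyperplane on which the $i$-th coordinate equals $s_i$. The case $|s+s_0|\leq b$ is symmetric. In the remaining case, choose a normal vector which makes an angle at most $\pi/4$ with both of the lines joining $s$ to $\pm s_0$. The corresponding hyperplane through $s$ is at distance at least $b/\sqrt2$ from $\pm s_0$.

Let $\mathcal N$ be the set of unit vectors $a$ such that $a\cdot(s,1)\ne0$ for all $s\in\Sigma$. It is open and contains $e_d$. For each $s\notin\Sigma$ we have found $a\in\mathcal N$ orthogonal to $(s,1)$. Take a short circular arc through $a$, inside $\mathcal N$, along which the scalar product with $(s,1)$ changes sign. This arc contains a vector orthogonal to $(s',1)$ for every $s'$ near $s$. Call a direction {\it covered} by an arc if it is orthogonal to a point of the arc. Given $\eta_1>0$, we can thus fix finitely many closed arcs in $\mathcal N$ which cover all directions with slope outside $\Sigma$, except for a set of measure $\eta_1$.

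Given $\beta>0$, choose a sequence $a_0,\dots,a_n=e_d$, with consecutive terms distinct, which runs through a $\beta$-dense subset of each arc in turn and then jumps to $e_d$. We can do this with $\sum_k|a_{k+1}-a_k|$ bounded independently of $\beta$. In the next step, the constants may depend on the arcs but not on $\beta$.

\medskip\noindent{\it Step 2}. We construct screens $N_k$ orthogonal to $a_k$ and satisfying (i). Let $N_0$ be a unit cube. Given $N_k$, divide its cubes into small cubes $Q$. Rotate each $Q$ about its center by a rotation $\Gamma$ such that $\Gamma a_k=a_{k+1}$ and $\|\Gamma-\mathrm{Id}\|=|a_{k+1}-a_k|$. Then contract it about its center by the factor $(1+C|a_{k+1}-a_k|)^{-1}$. The resulting cubes form $N_{k+1}$.

The projections onto $a_k^\perp$ along the vectors $(s,1)$, $s\in\Sigma$, have uniformly bounded norms. So, for a large constant $C$, each of these projections maps the new cube into the relative interior of $Q$. Hence $N_{k+1}$ satisfies (i). The areas of the screens decrease, and $\sigma(N_n)\geq c>0$ with $c$ independent of $\beta$ and of the subdivisions.

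We make the subdivisions so fine that, for every $k$, the screen $N_n$ lies in a very small neighborhood of $N_k$. This neighborhood can be chosen so that its orthogonal projection along every unit vector $v$ has area at most $|a_k\cdot v|+\beta$. The projection of $N_n$ along a covered direction then has area at most $2\beta$. Along any other direction it has area at most $\sigma(N_n)$. Therefore
\[
\lambda(\Sh(N_n)\cap\{s\notin\Sigma\})\leq C\beta+\eta_1\sigma(N_n).
\]
By (i), $\lambda(\Sh(N_n)\cap\{s\in\Sigma\})=c_\Sigma\,\sigma(N_n)$, where $c_\Sigma>0$ depends only on $\Sigma$. We obtain (ii) for $N_n$ by choosing first $\eta_1$ and then $\beta$.

Finally, translate $N_n$ far above $\Pi$ and let $N=N_n\cup RN_n$. The slopes in $\Sigma$ are bounded away from $0$, so no line with such a slope meets both halves. Thus (i) and (ii) hold for $N$.
\end{proof}

\begin{lemma}\label{select}
Let $S$ be a compact set of non-horizontal lines with $S\cap RS=\emptyset$, and let $\delta>0$. There is a horizontal screen $N$, lying within distance $\delta$ of the set of points where the lines of $S$ cross $\Pi$, such that

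(i) $\lambda(\Sh(N)\setminus(S\cup RS))<\delta$, and

(ii) except for a set of measure less than $\delta$, every line of $S$ meets exactly one cube of $N$, and is reflected by it into a line of $RS$ which meets no other cube.
\end{lemma}

\begin{proof}
Fix $\eta>0$. A {\it piece} consists of a horizontal screen $N'$, located as in the statement, and a set $G=G^+\cup RG^+\subset\Sh(N')$ of positive measure. We require that $G^+\subset S$, that the slopes of $G^+$ lie in a cube $V$ for which $V\cap(-V)=\emptyset$ and $N'$ satisfies Lemma \ref{screen} (i), and that
\begin{equation}\label{waste}
\lambda(\Sh(N')\setminus G)\leq\eta\lambda(G).
\end{equation}

We claim that every $S^\circ\subset S$ of positive measure contains the set $G^+$ of some piece. Let $(y_0,s_0)$ be a density point of $S^\circ$ such that $s_0$ has no zero coordinate, and let $\eta_1>0$. For small $r$, the set $S^\circ$ fills all but a fraction $\eta_1$ of the box $(y_0+[-2r,2r]^{d-1})\times V$. Take the screen given by Lemma \ref{screen} with parameter $\eta_1$. Contract it towards the origin so much that the lines with slope in $V$ which meet it have intercepts in $[-r,r]^{d-1}$. Then translate it by a uniform random vector in $y_0+[-r,r]^{d-1}$, and call the result $N'$. It is still symmetric under $R$. By Fubini's theorem, the expected fraction of $\Sh(N')\cap\{s\in V\}$ lying outside $S^\circ$, measured by $dy\,ds$, is at most $2^{d-1}\eta_1$. Fix a translation which achieves this bound and let $G^+=S^\circ\cap\Sh(N')\cap\{s\in V\}$. If $\eta_1$, $r$ and the diameter of $N'$ are small, this is a piece.

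It follows that a maximal family of pieces with disjoint sets $G$ covers almost all of $S\cup RS$. The family is countable. Take finitely many of its members $(N_i,G_i)$ covering all but measure $\eta$, and let $N=\bigcup N_i$ and $E=\bigcup(\Sh(N_i)\setminus G_i)$. By \eqref{waste}, $\lambda(E)\leq2\eta\lambda(S)$, which gives (i) for small $\eta$.

A line in $G_i\setminus E$ meets exactly one cube of $N$. Reflection in $N_i$ is an injective, measure preserving map $\ell\mapsto\ell'$ from $G_i^+$ to $\Sh(N_i)$, and it changes the sign of the slope. Discard $\ell\in G_i^+$ if $\ell\in E$ or $\ell'\notin G_i\setminus E$. The total measure discarded is at most $6\eta\lambda(S)$. For the remaining lines we have $\ell'\in RG_i^+\setminus E$, and this gives (ii).
\end{proof}

A {\it beam} is a measurable set of oriented lines, no two of which are opposite. We call beams disjoint if they are disjoint as sets of unoriented lines. The next lemma uses three selective reflections to carry beams into other beams of the same measure.

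\begin{lemma}\label{route}
Let $L$ be an open convex set of diameter at most $20$, containing an open ball $D$ of radius $\tau$. Let $S_1,S'_1,\dots,S_n,S'_n$ be disjoint beams with $\lambda(S_t)=\lambda(S'_t)$, all contained in a set of lines $Z_0$ with $\lambda(Z_0)\leq m$. Suppose that on each line of these beams an open segment in $L$, of length at least $\tau$, is marked, and that within each beam the segment depends continuously on the line. Let $\delta>0$. There is a finite union $N\subset L$ of flat mirrors with the following properties.

(i) With the exception of a set of total measure at most $C_d\tau^{-d-3}m^{1+1/d}$, a ray which travels along a line of $S_t$ is reflected by $N$ exactly three times and leaves along a line of $S'_t$. The first and last reflections occur at marked points of these lines, and the two intermediate lines are not in $Z_0$.

(ii) The lines which meet $N$, but neither meet $D$ nor belong to one of the beams, have measure less than $\delta$.

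(iii) $N$ lies within distance $\delta$ of the union of $D$ and the marked segments.
\end{lemma}

\begin{proof}
A {\it route} consists of a compact beam $S\subset S_t$ of positive measure, whose directions make acute angles with each other, and reflections $R_1,R_2,R_3$ in three hyperplanes. We require that the four beams
\begin{equation}\label{four}
S,\quad R_1S,\quad R_2R_1S,\quad R_3R_2R_1S
\end{equation}
be disjoint, that the middle two be disjoint from $Z_0$, and that the last be contained in $S'_t$. We also require that every ray of $S$ can be reflected transversally by the three hyperplanes in turn, at a marked point of its initial line, at a point of $D$, and at a marked point of its final line.

Take a maximal family of routes for which all the beams \eqref{four} are disjoint. Let $Z$ be the union of $Z_0$ and these beams, so that $\lambda(Z)\leq3m$. Add a null set to $Z$ so that every line outside $Z$ is a density point of the complement of $Z$. Let $E$ be the set of $x\in L$ such that the line through $x$ and $y$ belongs to $Z$ for at least a third of the points $y\in D$. By \eqref{bp}, $|E||D|\leq Cm$, so $|E|\leq Cm\tau^{-d}$. Using \eqref{bp} again,
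\[
\int|\ell\cap E|^2\,\lambda(d\ell)=\int_E\int_E|x-y|^{1-d}\,dx\,dy\leq C|E|^{1+1/d}.
\]
Call a line $\ell$ {\it bad} if $\ell\cap E$ has length at least $\tau/2$. The bad lines have measure at most $C\tau^{-d-3}m^{1+1/d}$.

The parts of $S_t$ and $S'_t$ not used by the routes have equal measures. We claim that one of them consists almost entirely of bad lines. Otherwise they contain density points $\ell$ and $\ell'$ which are not bad. Choose distinct marked points $x\in\ell\setminus E$ and $x'\in\ell'\setminus E$. There is a point $y\in D$, not collinear with them, such that neither of the lines $xy$ and $yx'$ is in $Z$. Let $R_1,R_2,R_3$ be the reflections which make the broken line $\ell,xy,yx',\ell'$ into a light path. Its four lines are distinct, and each is a density point of the set of lines still available for it. Since reflections preserve density points, there is a new route near $\ell$. This contradicts maximality and proves the claim. Summing over $t$, we see that the unused part of $\bigcup S_t$ has measure at most that of the bad lines.

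Keep finitely many routes, with an arbitrarily small loss of measure. Replace each of their hyperplanes by the screen which Lemma \ref{select} provides, with parameter $\delta_1$, for the beam arriving at it. Let $N$ be the union of these screens. Up to measure $\delta_1$, each screen is met only by the two beams which it is meant to join. The successive reflections are injective and preserve $\lambda$. So all rays of a route, except for a set of measure $O(\delta_1)$, pass through the four beams \eqref{four} and meet no other screen. By compactness, each reflection occurs within $O(\delta_1)$ of the points where the two lines involved cross the corresponding hyperplane. The reflections therefore occur in the right order and at the required places. The lemma follows if $\delta_1$ is small.
\end{proof}

\section{The rough periscope}\label{sec:per}

Flat mirrors can control only finitely many bits of information about a ray at a time. This is enough for part (a) of Theorem \ref{main}. For part (b) we need a device which, seen through any two given diffuse maps, acts like a random kernel with a density. The approximation must hold in the total variation norm, which we denote by $\|\cdot\|$.

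\begin{lemma}\label{peri}
There exist an open ball $B_*$, a bounded open beam $I$, and a translation $g_*$ such that $I'=g_*I$ is disjoint from $I$, all lines of $I\cup I'$ meet $B_*$, and the following holds. For every $\eta>0$ there is a continuous function $q\geq0$ on $\ol I\times\ol{I'}$ such that, for any diffuse maps $F$ on $I$ and $G$ on $I'$ and any $\delta>0$, one can find two mirrors in $B_*$ with these properties.

(i) Every ray $\zeta\in I$ is reflected once by each mirror, and leaves along a line $g\zeta$ within distance $\eta$ of $g_*\zeta$.

(ii) The law of $(F(\zeta),G(g\zeta))$ on $\{\zeta\in I:g\zeta\in I'\}$ is within $\delta$, in total variation, of the law of $(F(\zeta),G(\zeta'))$ under $q(\zeta,\zeta')\lambda(d\zeta)\lambda(d\zeta')$.
\end{lemma}

By taking $F$ and $G$ to be indicators, we see that for open $E\subset I$,
\begin{equation}\label{marg}
\int_{E\times I'}q\leq\lambda(E),\qquad\text{and}\qquad
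\int_{E\times g_*E}q\to\lambda(E)\quad\text{as }\eta\to0 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{peri}]
Let $Q_1,Q_2\subset\R^{d-1}$ be closed cubes of side $1/2$ centered at $0$ and $e_1$. The mirrors will be the graphs over $Q_i$ of functions $h_i\in C^1(\R^{d-1})$, with $h_1$ and $h_2-1$ small in $C^1$. Let $B_*$ be a ball containing all such graphs. Let $I$ be a small box, in the coordinates given by intercept and slope, around the line through $0$ with direction $e_1-e_d$. When $h_1=0$ and $h_2=1$, the two reflections act on $I$ as the translation $g_*$ by $2e_d$. So (i) holds whenever the perturbation is small enough in $C^1$.

\medskip\noindent{\it Step 1}. We begin with mirrors whose slopes are blurred by noise. Let $\kappa_1,\kappa_2$ be probability measures on a small ball around $0\in\R^{d-1}$. For $y_i\in Q_i$, let $P_i=(y_i,h_i(y_i))$ and let $u$ be the unit vector pointing from $P_1$ to $P_2$. For small $p_1,p_2\in\R^{d-1}$, let $\zeta$ and $\zeta'$ be the oriented lines through $P_1$ and $P_2$ whose directions are the reflections of $u$ in the hyperplanes with normals $(-p_1,1)$ and $(-p_2,1)$. Consider the measure
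\begin{equation}\label{flux}
\frac{|u\cdot(-p_1,1)|\,|u\cdot(-p_2,1)|}{|P_2-P_1|^{d-1}}
\prod_{i=1,2}\kappa_i\big(dp_i-\nabla h_i(y_i)\big)\,dy_i .
\end{equation}
Let $\nu$ be the law of $(\zeta,\zeta')$ under this measure, restricted to $I\times I'$. If both $\kappa_i$ are point masses at $0$, then \eqref{flux} is the measure $\lambda$ on lines joining the two mirrors. In that case $\nu$ is the law of $(\zeta,g\zeta)$ on $\{g\zeta\in I'\}$.

Now suppose that the $\kappa_i$ have continuous densities, which we denote by the same letters. A pair $(\zeta,\zeta')\in\ol I\times\ol{I'}$, with slopes $s_1,s_2$, determines the points $P_i=(y_i,t_i)$ at which the lines meet the graphs. It then determines $p_1$ and $p_2$, which are smooth functions of $(\zeta,\zeta',t_1,t_2)$. We change variables in \eqref{flux}, first from $p_i$ to $s_i$ with $P_1,P_2$ fixed, and then from $y_i$ to the intercept $y_i-h_i(y_i)s_i$. The second change has Jacobian $1-s_i\cdot\nabla h_i(y_i)$. Hence the density of $\nu$ with respect to $\lambda\otimes\lambda$ is
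\begin{equation}\label{dens}
q(\zeta,\zeta')=\Phi(\zeta,\zeta',t_1,t_2)\prod_{i=1,2}
\frac{\kappa_i(p_i-\nabla h_i(y_i))}{1-s_i\cdot\nabla h_i(y_i)},
\end{equation}
where $\Phi$ is a smooth function which does not depend on $h_i$ or $\kappa_i$.

For fixed $\zeta$, the map $\zeta'\mapsto(p_1,p_2)$ is injective, its Jacobian is bounded below, and $y_2$ is a function of $p_1$. Integrating \eqref{dens} first in $p_2$ and then in $p_1$, and using symmetry, we find that
\begin{equation}\label{bdd}
\text{both marginals of $\nu$ are at most $C\lambda$,}
\end{equation}
with $C$ independent of $h_i$ and $\kappa_i$.

\medskip\noindent{\it Step 2}. Next we trade a part of the noise for a corrugation. Suppose that $\kappa_1$ is the convolution of a continuous density $\kappa'$ with the law of $\xi\cos\theta$, where $\xi\in\R^{d-1}$ is small and $\theta$ is uniform on the circle. For a large $\omega$, replace
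\begin{equation}\label{corr}
(h_1,\kappa_1)\quad\text{by}\quad\big(h_1(y)+\omega^{-1}\sin(\omega\,\xi\cdot y),\ \kappa'\big),
\end{equation}
and let $q_\omega$ and $\nu_\omega$ be the new density and measure. We claim that, after an arbitrarily small change of $\xi$ and the addition of an arbitrarily small constant to $h_1$,
\begin{equation}\label{claim}
\liminf_{\omega\to\infty}\|(F\times G)_*(\nu_\omega-\nu)\|=0 .
\end{equation}
By \eqref{dens}, the two preliminary changes alter $\nu$ arbitrarily little in total variation.

Let $\mu_F$ be the law of $F$, let $\lambda_a$ be the conditional measure on $I$ given $F=a$, and let $\varrho=\int\lambda_a\otimes\lambda_a\,\mu_F(da)$. Since $F$ is diffuse, $\varrho$-almost every pair $(\zeta,\wt\zeta)$ consists of distinct lines. These have at most one common point. So, for all but countably many constants $c$, almost no pair meets the graph of $h_1+c$ at the same point. We add such a constant to $h_1$. Then $y_1(\zeta)\ne y_1(\wt\zeta)$ for almost all pairs. By Fubini's theorem, almost every $\xi$ satisfies
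\begin{equation}\label{gen}
\xi\cdot y_1(\zeta)\ne\xi\cdot y_1(\wt\zeta)\quad\text{for $\varrho$-almost all }(\zeta,\wt\zeta).
\end{equation}
We fix such a $\xi$.

The line $\zeta$ meets the corrugated graph at $(y_1+\Delta s_1,t_1+\Delta)$, where $\Delta=O(1/\omega)$. Let $\psi=\omega\,\xi\cdot y_1$ and $\varphi=\psi+\omega\Delta\,\xi\cdot s_1$. Since $h_1$ is $C^1$, we have $\omega\Delta(1-s_1\cdot\nabla h_1(y_1))=\sin\varphi+o(1)$, uniformly in $\zeta$. In other words,
\[
\varphi-e\sin\varphi=\psi+o(1),\qquad\text{where }
e=\frac{\xi\cdot s_1}{1-s_1\cdot\nabla h_1(y_1)},\quad |e|\leq\frac12 .
\]
Up to a uniform error $o(1)$, the factor with $i=1$ in \eqref{dens} is replaced by
\begin{equation}\label{fac}
\frac{\kappa'(p_1-\nabla h_1(y_1)-\xi\cos\varphi)}{(1-s_1\cdot\nabla h_1(y_1))(1-e\cos\varphi)},
\end{equation}
and the other factors do not change. With the same error, we may let $\varphi$ be the exact solution of $\varphi-e\sin\varphi=\psi$. Then $d\psi=(1-e\cos\varphi)\,d\varphi$. So the average of \eqref{fac} over a period in $\psi$ is exactly the original factor. We conclude that
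\[
q_\omega(\zeta,\zeta')-q(\zeta,\zeta')=\Psi\big(\zeta,\zeta',\omega\,\xi\cdot y_1(\zeta)\big)+o(1)
\]
uniformly, where $\Psi$ is continuous, and is periodic with mean zero in its last variable.

The function $\Psi$ is a uniform limit of finite sums of terms $\alpha(\zeta)\beta(\zeta')\exp(il\psi)$, with $\alpha,\beta$ continuous and $l$ a non-zero integer. The measure corresponding to one term has an image under $F\times G$ whose norm is at most
\[
\|\beta\|_{L^1}\int|U_\omega(a)|\,\mu_F(da),\qquad
U_\omega(a)=\int\alpha(\zeta)\exp\big(il\omega\,\xi\cdot y_1(\zeta)\big)\,\lambda_a(d\zeta).
\]
We have
\[
\int|U_\omega|^2\,d\mu_F=\int\alpha(\zeta)\ol{\alpha(\wt\zeta)}
\exp\big(il\omega\,\xi\cdot(y_1(\zeta)-y_1(\wt\zeta))\big)\,d\varrho .
\]
As in Wiener's lemma, \eqref{gen} and dominated convergence show that the average of this over $\omega\in[n,2n]$ tends to $0$ as $n\to\infty$. Hence the average of the norm in \eqref{claim} also tends to $0$, and the claim follows. The same argument applies to the second mirror, with $G$ in place of $F$.

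\medskip\noindent{\it Step 3}. Finally we remove all the noise. Let $\xi_l=\eta_12^{-l}e_{i(l)}$ for $l\geq1$, where $i(l)$ runs cyclically through $1,\dots,d-1$ and $\eta_1$ is small in terms of $\eta$. Let $\kappa^{(n)}$ be the law of $\sum_{l\geq n}\xi_l\cos\theta_l$, with independent uniform angles $\theta_l$. The coordinates of this sum are independent. The characteristic function of each is an infinite product of Bessel functions, every one of which is $O(|t|^{-1/2})$, so it is integrable. Thus $\kappa^{(n)}$ has a continuous density.

The function $q$ in the statement is \eqref{dens} with $h_1=0$, $h_2=1$ and $\kappa_1=\kappa_2=\kappa^{(1)}$. It does not depend on $F$ or $G$. For $n=1,2,\dots$ we apply Step 2 to each mirror in turn, replacing $\kappa^{(n)}$ by $\kappa^{(n+1)}$. We make the choices so that the changes in $(F\times G)_*\nu$ have norms with sum less than $\delta$, and so that the $n$-th change in $h_i$ has $C^1$ norm at most $3\eta_12^{-n}$.

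The functions $h_i$ converge in $C^1$, and their limits satisfy (i). By \eqref{flux}, the measures $\nu$ converge to the law $\nu_\infty$ of $(\zeta,g\zeta)$ for the limiting mirrors, when tested against continuous functions with compact support in $I\times I'$. By \eqref{bdd}, they also converge on all products of Borel sets. The total variation limit of the measures $(F\times G)_*\nu$ is therefore $(F\times G)_*\nu_\infty$. This proves (ii).
\end{proof}

\section{Rooms behind the boundary}\label{sec:rooms}

Near $\prt\Omega$, almost all lines carry light, so there are none to spare for Lemma \ref{route}. We make space by letting the light pass through a small window into a much larger room.

Let $\rho\in(0,1/20)$ be a constant, to be chosen in Section \ref{sec:wall} in terms of $d$ alone. Let $O=[0,\infty)^d$ and $H(x)=x_1+\dots+x_d$. Suppose that, in coordinates obtained from the standard ones by a similarity,
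\begin{equation}\label{pos}
\begin{gathered}
\Omega\cap B(0,20)\text{ is convex, contains $0$, and lies in }\{H<\rho\},\\
\text{and the outer normals of $\Omega$ in $B(0,20)$ have positive coordinates.}
\end{gathered}
\end{equation}
We then define a {\it room}, its {\it window} and its {\it horn} to be, respectively,
\[
\big((O\cap\{H\leq1\})\setminus\Omega\big)\cup\{1\leq H\leq3,\ |x|\leq10\},
\]
\[
\prt\Omega\cap O\cap\{H\leq1\},\qquad(\prt O\cap\{H\leq1\})\setminus\Omega .
\]
The horn consists of $d$ flat mirrors. The rest of the boundary of the room does not reflect.

\begin{lemma}\label{pack}
For every $\eps>0$ there is a countable family of disjoint rooms, of diameter less than $\eps$, whose windows cover almost all of $\prt\Omega$.
\end{lemma}

\begin{proof}
Let $\prt'$ be the relatively open set of boundary points described in (A1). At almost every $x\in\prt'$ the supporting hyperplane is unique, and the normals at nearby points tend to $\bn(x)$. Choose coordinates with unit of length $r$ in which $x=(\rho/d,\dots,\rho/d)$ and $\bn(x)$ is a positive multiple of $(1,\dots,1)$. Then \eqref{pos} holds for all small $r$. The room lies in the closed ball of radius $11r$ around $x$. For small $r$, its window occupies at least a fraction $c=c(d,\rho)>0$ of the area of $\prt\Omega$ in that ball.

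Let $G\subset\prt'$ be relatively open with finite area, and suppose that finitely many rooms have been chosen. They are compact. By Vitali's covering theorem, finitely many disjoint balls as above, missing these rooms and meeting $\prt\Omega$ only within $G$, cover half of the uncovered part of $G$. We put a room in each ball. This multiplies the uncovered area of $G$ by at most $1-c/2$. Cover $\prt'$ by countably many sets $G$ and treat each of them infinitely often.
\end{proof}

The windows $W_i$ of these rooms are our cells. The rooms are disjoint, and the volume of each is comparable to the $d$-th power of its diameter, so they accumulate only at $\prt\Omega$. In the rest of this section we work in the $i$-th room, and we compute all lengths and measures in its own coordinates.

Let $z=(x,v)\in X_i$, so that $|x|\leq\rho$. The path of this ray in the horn is obtained from $x+tv$ by replacing each coordinate by its absolute value. This does not decrease the scalar product with $\bn(x)$, so by convexity the ray does not re-enter $\Omega$. After at most $d$ reflections it reaches a point $p\in O$ with $H(p)=1$, and it continues along an oriented line which we call $\ell(z)$. The map $\ell$ is injective and carries $\Lambda$ to $\lambda$. The line $\ell(z)$ passes through a reflected copy $x'$ of $x$. Hence
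\begin{equation}\label{small}
\Lambda(X_i)\leq C_d\,\rho^{d-1}.
\end{equation}
A point $x'+s(p-x')$ of $\ell(z)$ with $1\leq H\leq3$ has $1\leq s\leq(3+\rho)/(1-\rho)$. It follows that $\ell(z)$ crosses the slab $\{1\leq H\leq3\}$ inside $B(0,4)$.

A {\it layer of width $\tau$} is a set
\[
L=\{t<H<t+6\sqrt d\,\tau,\ |x|<10\}\subset\{2<H<3\}.
\]
The next lemma pairs rays of the same cell by means of mirrors in one layer.

\begin{lemma}\label{pair}
There is $c_0=c_0(d)>0$ with the following property. Let $L$ be a layer of width $\tau$. Let $A,B\subset X_i$ be disjoint sets with $\Lambda(A)=\Lambda(B)=m\leq c_0\tau^{d(d+3)}$. Let $F$ and $G$ be diffuse maps on $A$ and $B$, with laws $\pi_1$ and $\pi_2$, and let $\pi\ll\pi_1\otimes\pi_2$ be a measure with marginals $\pi_1$ and $\pi_2$. Then for every $\delta>0$ there exist a finite union of mirrors $N\subset L$, a set $A'\subset A$ with $\Lambda(A')\geq m/2$, and a measure preserving injection $g:A'\to B$ such that

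(i) for $z\in A'$, the ray arriving along $\ell(z)$ is reflected by $N$ at most eight times, and leaves along the reversal of $\ell(gz)$;

(ii) the map $(F,G\circ g)$ on $A'$ is diffuse, and its law is at most $\pi$;

(iii) $\Lambda\{z\in X_i\setminus(A\cup B):\ell(z)\text{ meets }N\}<\delta$.

If $F$ and $G$ take countably many values, then the mirrors are flat.
\end{lemma}

\begin{proof}
Choose points $o_1,o_2$ on the middle hyperplane of $L$ with $|o_1|=6$ and $|o_2|=8$. The balls of radius $3\tau$ around them are disjoint, lie in $L$, and meet no line $\ell(z)$. Let $D=B(o_1,\tau)$. On each line $\ell(z)$, mark its intersection with $L$.

\medskip\noindent{\it Step 1}. Suppose that $F$ and $G$ take countably many values. Choose finitely many atoms $t=(a,b)$ of $\pi$ with total mass at least $9m/10$. Choose disjoint sets $A_t\subset\{F=a\}$ and $B_t\subset\{G=b\}$ of measure $\pi(\{t\})$. We use Lemma \ref{route}, with $Z_0=\ell(A\cup B)$, to carry $\ell(A_t)$ into the reversal of $\ell(B_t)$. If $c_0$ is small, the exceptional set has measure at most $m/10$. All the assertions follow.

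\medskip\noindent{\it Step 2}. In the general case, let $\wh F=(F,\chi)$ be given by (R3). Let $\wh\pi$ be the joint law for $(\wh F,G)$ obtained from $\pi$ by making $\chi$ independent and uniform. We replace the density of $\wh\pi$, relative to the product of its marginals, by its conditional expectation on a product of two fine finite partitions. By martingale convergence, this gives a finite sum of product measures, with the same marginals as $\wh\pi$, such that
\begin{equation}\label{rect}
\Big\|\wh\pi-\sum_tm_t\,\alpha_t\otimes\beta_t\Big\|\leq m/10 .
\end{equation}
Here $\alpha_t$ and $\beta_t$ are probability measures and $\sum_tm_t=m$.

Scale the periscope of Lemma \ref{peri} so that $\lambda(I)=m$, and center $B_*$ at $o_2$. Its radius is $Cm^{1/(d-1)}$, which is at most $\tau/2$ if $c_0$ is small. The lines meeting it have measure $Cm$. Slice $I$ into open sets $I_t$ of measure $m_t$, and let $I'_t=g_*I_t$. By \eqref{marg}, we can fix $\eta$, and with it $q$, so that the numbers $m'_t=\int_{I_t\times I'_t}q\leq m_t$ satisfy $\sum_t(m_t-m'_t)\leq m/20$. The mass of $q$ outside $\bigcup_tI_t\times I'_t$ is then at most $m/20$.

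Divide $I_t$ and $I'_t$ into finitely many small sets $I_{t,r}$ and $I'_{t,r}$. Let $\ol q$ be obtained by averaging $q$ over each product of two small sets. Since $q$ is continuous, we may assume that $\int|q-\ol q|\leq m/10$. By (R2), we can divide $A$ into sets $A_{t,r}$ on which $\wh F$ has law $\lambda(I_{t,r})\alpha_t$, and $B$ into sets $B_{t,r}$ on which $G$ has law $\lambda(I'_{t,r})\beta_t$.

Every line of $I\cup I'$ crosses the shell $\{\tau<|x-o_2|<3\tau\}$ in two segments. Mark the first of them on lines of $I$, and the second on lines of $I'$. We apply Lemma \ref{route} once, to carry each $\ell(A_{t,r})$ into $I_{t,r}$ and each $I'_{t,r}$ into the reversal of $\ell(B_{t,r})$. We let $Z_0$ consist of $\ell(A\cup B)$ and the lines meeting $B_*$. If $c_0$ is small, the exceptional set has measure at most $m/10$. The intermediate lines miss $B_*$, and we may assume that the flat mirrors miss it too. Assertion (iii) holds whatever is later placed in $B_*$.

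\medskip\noindent{\it Step 3}. The flat mirrors define measure preserving injections outside the exceptional set. Extend them arbitrarily to measure preserving bijections $\gamma:A\to I$ and $\gamma':I'\to B$ which map $A_{t,r}$ onto $I_{t,r}$ and $I'_{t,r}$ onto $B_{t,r}$. The maps $\wh F\circ\gamma^{-1}$ and $G\circ\gamma'$ are diffuse. Their joint law under $\ol q\,\lambda\otimes\lambda$, restricted to $I_t\times I'_t$, is exactly $m'_t\,\alpha_t\otimes\beta_t$. In view of \eqref{rect}, their joint law under $q\,\lambda\otimes\lambda$ is within $3m/10$ of $\wh\pi$.

We now place in $B_*$ the two mirrors which Lemma \ref{peri} provides for these two maps, with error $m/10$. Let $A_0\subset A$ be the set of rays which leave the periscope within $I'$ and are not exceptional on either part of their journey. They undergo $3+2+3$ reflections and define a measure preserving injection $g:A_0\to B$ satisfying (i). The law $\wh\nu$ of $(\wh F,G\circ g)$ on $A_0$ satisfies $\|\wh\nu-\wh\pi\|\leq m/2$. Hence the minimum $\wh\nu\wedge\wh\pi$ has mass at least $m/2$.

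Let $A_1\subset A_0$ be the set which corresponds to the part of $\wh\nu$ that is absolutely continuous with respect to $\wh\pi$. On $A_1$, the conditional law of $\chi$ given $(F,G\circ g)$ is absolutely continuous, so $(F,G\circ g)$ is diffuse. Its law dominates the measure $\pi'$ obtained from $\wh\nu\wedge\wh\pi$ by forgetting $\chi$. By (R2), there is $A'\subset A_1$ on which $(F,G\circ g)$ has law $\pi'$. Since $\pi'\leq\pi$ and $\pi'$ has mass at least $m/2$, the proof is complete.
\end{proof}

\section{Assembling the wall}\label{sec:wall}

We start from an abstract involution of $X$ which produces the right observations, and we turn more and more of it into an optical one. Each new layer is placed in front of the old ones, where it can intercept the rays which they mishandle.

\begin{proof}[Proof of Theorem \ref{obs}]
Let $p=d(d+3)$. In every room we fix disjoint layers $L_0,L_1,\dots$, each nearer to the window than the previous one, with widths $\tau_k=\tau_0(9/10)^{k/p}$. They fit if $\tau_0=\tau_0(d)$ is small. By \eqref{small}, we can choose $\rho$ so that $\Lambda(X_i)\leq c_0\tau_0^p$ in the coordinates of the $i$-th room. Then
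\begin{equation}\label{cap}
(9/10)^k\Lambda(X_i)\leq c_0\tau_k^p\qquad\text{for all }k .
\end{equation}

\medskip\noindent{\it Step 1}. We first describe the abstract involutions. Let $\wh X=Y^\Z\times[0,1]^\Z$, equipped with the product of the law of $(f(z_k))$ under $\P$ and $\Leb^{\otimes\Z}$. Define two involutions by
\[
\wh J(a_k,u_k)_k=(ja_{-k},u_{-k})_k,\qquad
\wh K(a_k,u_k)_k=(ja_{1-k},u_{1-k})_k .
\]
They preserve the measure because $\P$ is stationary and reversible, and $\wh J\wh K$ is the shift. Because of the variables $u_k$, the infinite dihedral group which they generate acts freely, and the sequence $(a_k)$ is a diffuse map. The cell determined by $a_0$ is preserved by $\wh K$, since $c(Jz_1)=c(z_0)$.

There is a measure preserving bijection $\Theta:\wh X\to X$ such that $f\circ\Theta=a_0$ and $\Theta\wh J=J\Theta$. To see this, write $Y$ as a disjoint union $Y_+\cup jY_+$, define $\Theta$ on $\{a_0\in Y_+\}$ by (R1), and extend it by the second identity.

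Call an involution $K$ of $X$ {\it admissible} if $K=\Theta\wh K\Theta^{-1}$ for some such $\Theta$. An admissible $K$ preserves $\Lambda$ and every $X_i$. With $T=JK$, the sequence $(f(T^kz))_k$ is diffuse and has the required law. The class of admissible involutions is closed under conjugation by measure preserving bijections of $X$ which preserve $f$ and commute with $J$.

\medskip\noindent{\it Step 2}. Next we set up the induction. We visit the rooms one at a time, each of them infinitely often, and we use the layer $L_k$ of a room on its $(k+1)$-st visit. At each stage we have all the horns, finitely many further mirrors, an admissible involution $K$, and a $K$-invariant set $\Gamma\subset X$ of {\it settled} rays. Join every $z\in X$ to $Jz$, and every $z\in\Gamma$ to $Kz$. We call the connected components of this graph {\it chains}. We maintain three conditions.

\medskip
(S1) A settled ray $z$ passes through the horn, travels along $\ell(z)$ to a layer which has been used, is reflected there at most eight times, and returns along the reversed path of $Kz$. It meets no other mirrors.

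(S2) The chains are finite paths of bounded length.

(S3) If the $i$-th room has been visited $k$ times, then $\Lambda(X_i\setminus\Gamma)\leq(9/10)^k\Lambda(X_i)$.
\medskip

Initially $\Gamma=\emptyset$ and $K$ is any admissible involution. Consider the $(k+1)$-st visit to the $i$-th room, and let $U=X_i\setminus\Gamma$. If $U$ is null, we do nothing.

Every unsettled ray $z$ is an end of its chain, which has the form
\[
z,\ Jz,\ T^{-1}z,\ JT^{-1}z,\ \dots,\ T^{-n+1}z,\ JT^{-n+1}z
\]
for some $n=n(z)\geq1$. Let $\iota z$ be the other end, and let
\[
F(z)=\big(f(z),f(T^{-1}z),\dots,f(T^{-n+1}z)\big)\in\bigcup_nY^n .
\]
The map $\iota$ is a measure preserving involution of $X\setminus\Gamma$. By freeness, none of the five maps $K$, $\iota$, $\iota K$, $K\iota$, $K\iota K$ has fixed points. So every set of positive measure has a subset of positive measure which is disjoint from its five images. Let $A\subset U$ be maximal, up to null sets, among sets which are disjoint from their five images. The five maps are closed under inversion, so $A$ and its images cover $U$. Hence $\Lambda(A)\geq\Lambda(U)/6$. Let $B=KA\subset U$. By the choice of $A$,
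\begin{equation}\label{disj}
\text{the sets $A$, $B$, $\iota A$, $\iota B$ are pairwise disjoint.}
\end{equation}

Let $\pi$ be the law of $(F,F\circ K)$ on $A$. Note that $f(T^{-l}Kz)=jf(T^{l+1}z)$. On the set where $n(z)=n$ and $n(Kz)=n'$, the pair $(F(z),F(Kz))$ is therefore a relabeling of $(f(T^lz))_{-n<l\leq n'}$. It follows that $(F,F\circ K)$ is diffuse. By the hypothesis of the theorem, and since $j$ preserves $\mu$, it also follows that $\pi$ is absolutely continuous with respect to the product of two copies of $\sum_n\mu^{\otimes n}$. So $\pi$ is absolutely continuous with respect to the product of its own marginals.

By (S3) and \eqref{cap}, Lemma \ref{pair} applies in the layer $L_k$, with $G=F$ and $\delta=\Lambda(U)/30$. We add the mirrors $N$ which it provides, and we obtain $A'$ and $g$. These mirrors are flat if $Y$ is countable.

\medskip\noindent{\it Step 3}. We now adjust $K$ so that it agrees with $g$. By (R2), there is $A''\subset A$ on which $(F,F\circ K)$ has the same law as $(F,F\circ g)$ has on $A'$. Both maps are diffuse. So (R1) gives a measure preserving bijection $\alpha:A''\to A'$ with $F\circ\alpha=F$ and $F\circ g\alpha=F\circ K$. The map $F$ has the same law on $A\setminus A''$ as on $A\setminus A'$. By (R1) again, $\alpha$ extends to a measure preserving bijection of $A$ which preserves $F$. In the same way, the map $\beta=g\alpha K$ from $KA''$ to $gA'$ preserves $F$, and it extends to a measure preserving bijection of $B$ which preserves $F$. By construction,
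\begin{equation}\label{conj}
\beta K\alpha^{-1}=g\quad\text{on }A'.
\end{equation}

Define $\Xi:X\to X$ as follows. For $z\in A$, it maps the chain starting at $z$ onto the chain starting at $\alpha z$, vertex by vertex. For $z\in B$ it does the same with $\beta$. On all other chains it is the identity. This is well defined by \eqref{disj}, and because $F$ records the length of a chain. The map $\Xi$ is a measure preserving bijection. It preserves $f$, because $F$ determines the observations along the whole chain. It commutes with $J$, it preserves $\Gamma$, and it commutes with $K$ on $\Gamma$. Hence $K'=\Xi K\Xi^{-1}$ is admissible and equals $K$ on $\Gamma$. By \eqref{conj}, it equals $g$ on $A'$.

We replace $K$ by $K'$ and add $A'\cup gA'$ to $\Gamma$. These rays do not meet the older layers, which lie beyond $L_k$. We remove from $\Gamma$ every previously settled $z\in X_i$ for which $\ell(z)$ or $\ell(Kz)$ meets $N$. The other settled rays are not affected by $N$, since layers are convex and so the middle parts of their paths stay in their own layers. Thus (S1) is preserved. By \eqref{disj}, each new chain is contained in the union of at most two old ones, so (S2) is preserved. The measure added to $\Gamma$ is at least $\Lambda(A)\geq\Lambda(U)/6$, and the measure removed is at most $2\delta=\Lambda(U)/15$. Since $1-1/6+1/15=9/10$, and since $\Gamma$ has not changed outside $X_i$, (S3) is preserved as well.

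\medskip\noindent{\it Step 4}. Let $M$ be the union of all the horns and all the mirrors added in the induction. In each $X_i$, the measure of the unsettled rays tends to $0$, and the measures removed from $\Gamma$ have a finite sum. By the Borel--Cantelli lemma, almost every ray is settled from some stage on. Its path is not touched by any mirror added after that stage. Almost every such path meets the mirrors only at interior points, away from their intersections, and $M$ is locally finite near these points. Hence $M$ is a wall. It lies in the union of the rooms, and almost every ray returns through its own window after at most $d+8+d$ reflections.

Let $K_n$ be the admissible involution at stage $n$, and let $K_M$ be the return map of $M$. We have shown that, for almost every $z$, $K_nz=K_Mz$ for all large $n$. Since $J$ and $K_M$ preserve $\Lambda$, it follows that for every $m$ and almost every $z$, we have $(JK_n)^kz=(JK_M)^kz$ for all $|k|\leq m$ once $n$ is large. For every $n$, the sequence $(f((JK_n)^kz))_k$ has the required law. Restricting to the sets $X_i$, which have finite measure and are determined by $f$, we may pass to the limit in the finite-dimensional distributions. The sequence $(f((JK_M)^kz))_k$ therefore has the required law too.
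\end{proof}

\end{document}
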